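\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vt}{V^{(2)}}

\title{The remaining minimal $3$-generated Majorana algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mamontov, Staroletov and Whybrow classified the minimal $3$-generated Majorana algebras with a finite group, apart from four shapes for the groups $3^2:2$, $5^2:2$ and $(5^2:3):2$. We settle all four, by hand and with no axioms beyond M1--M7.

One of the shapes admits no algebra. The other three admit exactly five, of dimensions $12$, $19$, $21$, $52$ and $56$, and we construct all five inside lattice vertex operator algebras. This completes the classification of finite-dimensional minimal $3$-generated Majorana algebras.
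\end{abstract}

\section{Introduction}

Each $2A$-involution of the Monster determines an idempotent of the Griess algebra, its $2A$-axis. Two such axes generate one of nine algebras, and Sakuma \cite{Sak} found the same list for pairs of Ising vectors in a vertex operator algebra (VOA). Ivanov \cite{Iva} turned the properties used in that proof into the axioms of a Majorana algebra. By \cite{IPSS}, the nine dihedral algebras are the only Majorana algebras generated by two axes.

Mamontov, Staroletov and Whybrow \cite{MSW} went on to three axes. They call an algebra generated by three axes \emph{minimal $3$-generated} if every proper subalgebra generated by axes is dihedral. They classified the finite groups which can occur and computed the algebras for all but four shapes, listed in \cite[Table 8]{MSW}. Related computer enumerations for axial algebras were made by McInroy \cite{McI} and by Khasraw, McInroy and Shpectorov \cite{KMS}. We know of no work which classifies the algebras of any of the four shapes.

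Two algebras of one of these shapes, $(3A,3A,3A,3A)$ for $3^2:2$, were already known. One has dimension $12$ and arises when the $3A$-axes depend only on the corresponding group elements; see Pasechnik's relation in \cite{Iva2}, and also \cite{LS}. The other has dimension $21$ and was found in \cite{MSW} inside a larger algebra.

In this paper we classify the algebras of all four shapes. The difficulty is that the shape does not immediately determine the inner product, so that parameters appear. In Section~2 we show that a subalgebra of type $3A$ or $5A$ can act in only a few ways on the vectors fixed by its dihedral group. In Section~3 we state the main theorem and use this, together with positivity, to find the parameters and then the algebras. In Section~4 we prove existence. The construction follows an idea of Chen and Lam \cite{CL}, who realised the shape $(3C,3C,3C,3C)$ by combining the twisted Ising vectors of \cite{LYY} with the lattices of Griess and Lam \cite{GL}.

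\section{Majorana theory}

\subsection{Definitions and background}

We use the axioms M1--M7 as stated in \cite{MSW}. Thus $V$ is a commutative real algebra with a positive definite form such that $(uv,w)=(u,vw)$ and the Norton inequality $(u^2,v^2)\ge(uv,uv)$ holds, and $V$ is generated by axes. An axis $a$ is an idempotent of length $1$ such that $\ad_a$ is diagonalisable with eigenvalues among $1,0,\frac14,\frac1{32}$ and with $1$-eigenspace $\mathbb Ra$. The map $\tau_a$ negating the $\frac1{32}$-eigenspace is an automorphism of $V$. The map $\sigma_a$ negating the $\frac14$-eigenspace is an automorphism of the subalgebra $V_+(a)$ fixed by $\tau_a$. The set of axes is closed under the group $G$ generated by the $\tau_a$. We do not assume that $\dim V$ is finite.

\medskip
\noindent\textbf{Notation.} \emph{From now on the product is multiplied by $64$ and the form by $256$.} An axis then has $|a|^2=(a,a)=256$ and eigenvalues $64,0,16,2$. We write $F(x,y,z)=(xy,z)$ and let $\pi=\pi_a$ be the projection onto the $16$-eigenspace. We let $Z(a)$ be the kernel of $\pi$ on $V_+(a)$, and $\eta$ the Legendre symbol modulo $5$.

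\medskip
For all $x\in V$ we have
\begin{equation}\label{e:ad}
ax=\tfrac14(a,x)a+16\pi(x)+x-x^{\tau_a}.
\end{equation}
For $x,y\in V_+(a)$ and $\sigma=\sigma_a=1-2\pi$ we have
\begin{equation}\label{e:sig}
\sigma(x)y=\sigma(x\sigma(y)).
\end{equation}
Our use of this identity is a form of the resurrection principle of \cite{IPSS}. If $z\in Z(a)$ then $\ad_z$ commutes with $\ad_a$, $\pi$ and $\tau_a$ (Seress's lemma).

A \emph{line} $L=\{a_j\}$ is the set of axes of a subalgebra of type $3C$, $3A$ or $5A$, and $A_L$ is their sum. Put $a=a_0$. If $|L|=3$, put $B=a_1+a_{-1}$. If $|L|=5$, put $d=\frac12\sum_j\eta(j)a_j$. We call $U=\frac{135}{32}u_\rho$ and $W=64w_\rho$ the \emph{extra vectors} of lines of type $3A$ and $5A$. The tables of \cite{IPSS} become the following.

\begin{description}
\item[$3C$.] $aa_1=a+a_1-a_{-1}$ and $(a,a_1)=4$. Hence $B\in Z(a)$.

\item[$3A$.] $aa_1=4a+4a_1+2a_{-1}-U$, \ $aU=60a-30B+10U$, \ $U^2=270U$, \ $(a,a_1)=13$, \ $(a,U)=270$ and $|U|^2=7290$. The vector $\beta=\frac34a+3B-U$ has $|\beta|^2=8748$, and
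\[
\pi(a_1)=\tfrac1{16}\beta,\qquad \pi(U)=-\tfrac58\beta,\qquad U+5B\in Z(a),\qquad 4\sigma(B)=B+U-\tfrac34a.
\]

\item[$5A$.] $aa_j=2(a+a_j)-\frac12A_L+\eta(j)W$ for $j\neq0$, \ $aW=14(d+W)$, \ $W^2=\frac{175}2A_L$, \ $(a,a_1)=6$, \ $(a,W)=0$ and $|W|^2=1750$. The vector $\beta=d+W$ has $|\beta|^2=2000$, and
\[
\pi(a_j)=\tfrac{\eta(j)}{16}\beta,\qquad \pi(W)=\tfrac78\beta,\qquad A_L\in Z(a),\qquad 4\sigma(d)=3d-W.
\]
\end{description}
For two $3A$-lines through $a$, distinguished by subscripts, it follows that
\begin{gather}
(U_1,U_2)=(\tfrac34a+3B_1,U_2)+5(\beta_1,B_2),\label{e:UUform}\\
(B_1+U_1-\tfrac34a)(B_2+U_2-\tfrac34a)=16\sigma(B_1B_2).\label{e:res}
\end{gather}

\begin{lem}\label{l:close}
Let $I$ be a subspace which contains the axes and is closed under multiplication by them. Let $a$ be an axis and $I_+=I\cap V_+(a)$.
\begin{enumerate}[(i)]
\item If $x\in I_+$ and $xI_+\subseteq I$, then $\pi_a(x)I_+\subseteq I$.
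\item If $X$ is the extra vector of a line through $a$, then $XI_+\subseteq I$.
\end{enumerate}
In both cases the products are given by \eqref{e:sig}.
\end{lem}

\begin{proof}
The space $I_+$ is invariant under $\sigma$. Apply \eqref{e:sig} to $x$, and to $B$ or $d$.
\end{proof}

\begin{lem}\label{l:norton}
Let $U$ and $U'$ be extra vectors of $3A$-lines. Then $(U,U')\ge0$, and equality implies $UU'=0$. Moreover, $\ker\ad_U$ is a subalgebra.
\end{lem}

\begin{proof}
The Norton inequality gives $270^2(U,U')\ge|UU'|^2$. The last claim holds for any idempotent of a Majorana algebra, by Castillo-Ramirez \cite[Section 3]{CR}.
\end{proof}

\subsection{The action of a dihedral subalgebra}

Fix a line $L$ of type $3A$ or $5A$, and let $M$ be the orthogonal complement of the subalgebra which it generates. Then $M$ is invariant under multiplication by this subalgebra. A vector is \emph{$L$-fixed} if it is fixed by the dihedral group $\langle\tau_q\mid q\in L\rangle$ of order $2|L|$. Let $e$ be the projection onto the $L$-fixed vectors, and put $\alpha=\ad_{A_L}/|L|$. If $v\in M$ is $L$-fixed then, by \eqref{e:ad},
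\begin{equation}\label{e:avg}
e\pi v=\tfrac1{16}\alpha v .
\end{equation}
In particular, $\pi v=0$ if $\alpha v=0$, and $\pi v=v$ if $\alpha v=16v$.

Let $\rho$ be the rotation $a_j\mapsto a_{j+1}$, and write $\rho^{\pm j}=c_j\pm s_j$. The map $s_j$ sends $V_+(a)$ into the $2$-eigenspace of $a$, and $s_j^2=c_j^2-1$. Hence on $M\cap V_+(a)$ we have
\begin{equation}\label{e:pair}
\ad_{a_j+a_{-j}}=32c_j\pi c_j+4(1-c_j^2).
\end{equation}

\begin{lem}\label{l:3A}
Let $L$ have type $3A$. Every $L$-fixed $v\in M$ is a sum $v_0+v_4+v_{10}+v_{16}$ of $L$-fixed vectors with $\alpha v_\lambda=\lambda v_\lambda$. On these, $U$ acts as $0,54,0,108$ respectively.
\end{lem}

\begin{proof}
Here $2c_1=3e-1$. With $m=\alpha/16$, formulas \eqref{e:avg} and \eqref{e:pair} give
\[
Bv=48mv-16\pi v,\qquad B(\pi v)=(72m^2-27m)v+\pi(11-24m)v .
\]
By \eqref{e:sig} we have $Uv=4\sigma(B\sigma(v))-Bv+12\pi v$, that is,
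\[
Uv=\tfrac94\alpha(10-\alpha)v+\tfrac92w,\qquad\text{where } w=\pi(\alpha-4)(\alpha-10)v.
\]
As $Uv$ is $L$-fixed, so is $w$. Therefore $\alpha w=16w$ and $w=ew=\frac1{16}\alpha(\alpha-4)(\alpha-10)v$. The lemma follows.
\end{proof}

For an $L$-fixed $v\in V$ we write $v_\lambda$ for the components of its projection to $M$. The $L$-fixed part of the $3A$-algebra has the orthogonal basis $U$, $Q=A_L-\frac19U$. Here $|Q|^2=756$, $UQ=0$, $\alpha U=10U$ and $\alpha Q=28Q$. So for all $L$-fixed $v,v'\in V$,
\begin{equation}\label{e:16}
324(v_{16},v'_{16})=F(U,v,v')-\tfrac{45}2(\alpha v,v')+\tfrac94(\alpha v,\alpha v')-\tfrac1{27}(v,U)(v',U)-\tfrac32(v,Q)(v',Q).
\end{equation}

\begin{lem}\label{l:der}
Let $L$ have type $3A$, and let $x\in M$ be $L$-fixed with $\alpha x=16x$. Then for all $L$-fixed $v,v'\in V$,
\[
F(x,v,v')=F(x,v_{16},v')+F(x,v,v'_{16}).
\]
\end{lem}

\begin{proof}
Suppose first that $v,v'\in M$ have $\alpha$-eigenvalues $\lambda,\mu$. Since $\sigma(x)=-x$, we have $F(x,v,v')=F(x,\pi v,v')+F(x,v,\pi v')$. The vectors $xv$ and $xv'$ are $L$-fixed, so by \eqref{e:avg} the right side is $\frac{\lambda+\mu}{16}F(x,v,v')$. Thus $F(x,v,v')=0$ unless $\{\lambda,\mu\}=\{0,16\}$, and the formula holds. If $v$ is $U$ or $Q$, then $vx$ is a multiple of $x$ and the formula again holds.
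\end{proof}

If $L$ has type $5A$, then $\alpha$ acts as $14$ on the $5A$-algebra. It also commutes with $\pi$, as $A_L\in Z(a)$.

\begin{lem}\label{l:5A}
Let $L$ have type $5A$.
\begin{enumerate}[(i)]
\item Every $L$-fixed $v\in M$ is a sum $v_0+v_4+v_6+v_{16}$ of $L$-fixed vectors with $\alpha v_\lambda=\lambda v_\lambda$. Moreover, $Wv$ is a $6$-eigenvector of $\alpha$ and $|Wv|^2=1125|v_6|^2$.
\item If $ax=16x$ then $(\alpha x,x)\ge4|x|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $M\cap V_+(a)$, let $e,e_1,e_2$ be the projections onto the eigenspaces of $c_1$ for $1$, $\cos\frac{2\pi}5$, $\cos\frac{4\pi}5$. Put $J=e_1-e_2$ and $k=5e-1$, so that $4c_1=k+\sqrt5J$ and $4c_2=k-\sqrt5J$. Then \eqref{e:pair} gives
\begin{equation}\label{e:alpha}
\alpha=16e\pi e+\sum_{i=1,2}(8e_i\pi e_i+e_i),\qquad \ad_d=2\sqrt5(k\pi J+J\pi k)+\tfrac{\sqrt5}2J .
\end{equation}

(i) Put $y=\pi v$, $z=\pi Jy$ and $\kappa=\frac5{16}(\alpha-4)$. Taking the $e_1$-component of $\pi y=y$, we find
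\[
e_1\pi e_2y=\big(1-\tfrac{\alpha}{16}-\tfrac{\alpha-1}8\big)e_1y,
\]
and similarly with $1$ and $2$ exchanged. Hence $z=ez+\kappa Jy$, and so $\pi ez=(1-\kappa)z$. Now \eqref{e:alpha} gives $dv=8\sqrt5Jy$ and $d\,\sigma(v)=\sqrt5(6Jy-16ez)$. Therefore
\[
Wv=3dv-4\sigma(d\,\sigma(v))=\sqrt5\,\big(64ez+40(\alpha-6)z\big).
\]
This vector is $L$-fixed, so $(\alpha-4)(\alpha-6)Jy=0$. Thus $\pi v'$ is $L$-fixed for $v'=(\alpha-4)(\alpha-6)v$. It then equals $\alpha v'/16$, and so $\alpha(\alpha-16)v'=0$. This gives the decomposition.

If $\alpha$ acts on $v$ as $0$ or $16$, then $Jy=0$ and $Wv=0$. If it acts as $4$, then $z=ez$ is $L$-fixed with $\pi z=z$. So $\alpha z=16z$, whence $z=0$ and $Wv=0$. If it acts as $6$, then $\kappa=\frac58$ and $Wv=64\sqrt5\,ez$. From $|z|^2=(z,Jy)=\kappa|Jy|^2$ we get $|ez|^2=\frac{15}{64}|Jy|^2$. Also $|Jy|^2=|y|^2-|ey|^2=\frac{15}{64}|v|^2$. Hence $|Wv|^2=1125|v|^2$.

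(ii) By (i) and \eqref{e:avg}, the $16$-eigenspace of $a$ is the orthogonal sum of three $\alpha$-invariant spaces. The first is $\mathbb R\beta$. The second is $\pi eM$, where $\alpha$ has eigenvalues among $4,6,16$. The third consists of the vectors $x\in M$ with $\pi x=x$ and $ex=0$. For these, \eqref{e:alpha} gives
\[
(\alpha x,x)=8|\pi e_1x|^2+8|\pi e_2x|^2+|x|^2\ge5|x|^2.\qedhere
\]
\end{proof}

\section{Minimal $3$-generated Majorana algebras}

The shapes in Table~\ref{t:main} are the four left open in \cite{MSW}. Our main result is the following.

\begin{thm}\label{t:thm}
Up to isomorphism there are exactly five Majorana algebras whose group, axes and shape are as in Table~\ref{t:main}. Their dimensions are given in the last column, and all five are minimal $3$-generated.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.25}
\begin{tabular}{|cccc|}\hline
$G$ & Axes & Shape & $\dim V$\\ \hline
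$3^2:2$ & $9$ & $(3A,3A,3A,3A)$ & $12,\ 21$\\
$3^2:2$ & $9$ & $(3C,3C,3A,3A)$ & $19$\\
$5^2:2$ & $25$ & all lines $5A$ & $52,\ 56$\\
$(5^2:3):2$ & $15$ & $(3A)$ & no algebra\\ \hline
\end{tabular}
\caption{The four remaining shapes}\label{t:main}
\end{table}

\begin{cor}\label{c:all}
Let $V$ be a minimal $3$-generated Majorana algebra. Suppose that $G$ is finite, as is the case when $\dim V$ is finite. Then $V$ appears in \cite[Table 7]{MSW} or in Table~\ref{t:main}.
\end{cor}

\begin{proof}
Distinct axes have the same length and make an angle of cosine at most $\frac18$. So there are finitely many of them if $\dim V$ is finite. For finite $G$, it is shown in \cite[Section 3.2]{MSW} that $V$ appears in their Table~7 or has one of the shapes of their Table~8. Now apply Theorem~\ref{t:thm}.
\end{proof}

\begin{rmk}
The corollary relies on the computer calculations of \cite{MSW}, but the theorem does not. We have not removed the hypothesis that $G$ is finite. In particular, we do not know whether three axes can generate infinitely many axes, any two of which are of type $5A$. This is related to the Burnside problem for exponent $5$.
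\end{rmk}

When $G=p^2:2$, the axes are the points of the affine plane $\F_p^2$, each $\tau_q$ is the reflection in the point $q$, and our lines are the affine lines. The subalgebra generated by three non-collinear axes is invariant under their involutions, so it contains every axis. Hence any such algebra is minimal $3$-generated.

In this situation, $A$ is the sum of all axes and $\Vt$ is the span of the axes and the extra vectors. We number the directions, and $D_k$ is the sum of the $p$ extra vectors of direction $k$. Once an axis $a$ is chosen, the symbols $B_k,U_k,W_k,d_k,\beta_k$ refer to the line through $a$ of direction $k$. We let $R_k$ be the sum of the other $p-1$ extra vectors of that direction.

Our strategy in the first three cases is to find a spanning set whose products and inner products are given by explicit formulas. As the form is positive definite, this determines $V$ up to isomorphism. The fourth case ends in a contradiction. Existence is proved in Section~\ref{s:ex}.

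\subsection{Proof of Theorem~\ref{t:thm}: the shape $(3A,3A,3A,3A)$}

If $a,b,c$ are non-collinear and $U$ belongs to the line $ab$, then $F(a,b,c)=130-(U,c)$. The left side is symmetric, and $G$ is transitive on the pairs formed by a line of given direction and an axis off it. So $t=(U,c)$ is a constant. By \eqref{e:UUform}, extra vectors of intersecting lines have inner product $1080-4t$. Hence $t\le270$ by Lemma~\ref{l:norton}. Let $y_k$ be the inner product of two distinct extra vectors of direction $k$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. At any axis $a$ we have
\begin{equation}\label{e:BB}
aA=90a+6A-2\textstyle\sum_kU_k,\qquad B_iB_j=8(B_i+B_j)+2(B_k+B_l)-R_k-R_l .
\end{equation}
Using $16\pi(R_k)=aR_k-\frac t2a$, identity \eqref{e:res} becomes
\[
U_iU_j=6A-2ta+38(U_i+U_j)+8(U_k+U_l)-15(R_k+R_l)+2a(R_k+R_l)-B_iU_j-B_jU_i .
\]
Now sum over the nine axes. Both $aR_j$ and $B_iU_j$ sum to $AD_j-30D_j$. We obtain $A^2=144A-6\sum_kD_k$ and
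\begin{equation}\label{e:DD}
D_iD_j=(54-2t)A+144(D_i+D_j)-126(D_k+D_l)+A(2D_k+2D_l-D_i-D_j).
\end{equation}
Fix a line $L$ of direction $1$, with extra vector $U$, and put $D=D_2+D_3+D_4$. The vectors $A$ and $D_k$ are $L$-fixed.

\begin{lem}\label{l:A16}
We have $A_{16}=0$.
\end{lem}

\begin{proof}
Let $x\in M$ be any $L$-fixed vector with $\alpha x=16x$. Then $(x,q)=\frac16(x,A)$ for every axis $q\notin L$, and $(x,U')=\frac13(x,D_j)$ for every extra vector $U'$ of direction $j\ne1$. At an axis of $L$ we have $B_1x=32x$. So $(x,B_1B_j)=32(x,B_j)$, and \eqref{e:BB} gives $(x,D_k+D_l)=-10(x,A)$. Hence $(x,D_j)=-5(x,A)$ for $j\neq1$. As $x$ was arbitrary,
\[
(D_j)_{16}=-5A_{16}\qquad(j=2,3,4).
\]

Now take $x=A_{16}$, and put $n=|x|^2=(x,A)$, $n'=(x,D_1)$ and $m=F(x,x,A)$. Every $\ad_q$ is positive semidefinite and $A_Lx=48x$, so
\begin{equation}\label{e:m48}
m\ge48n .
\end{equation}
By Lemma~\ref{l:der}, $2m=(x,A^2)=234n-6n'$.

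For each axis $a\in L$ we have $x^2\in Z(a)$. Thus $(x^2,\beta_j)=0$, that is, $(x^2,U_j)=12n+3(x^2,B_j)$. Summing over $a\in L$ and $j\neq1$ gives $F(x,x,D)=9m-324n$. Lemma~\ref{l:der} now yields
\begin{equation}\label{e:first}
(x,D_2D_3+D_2D_4+D_3D_4)=-10F(x,x,D)=270n'-7290n .
\end{equation}

We compute the left side in a second way. For $q\in L$ we have $(x,qD_1)=16n'$. For $q\notin L$, let $U'$ belong to the parallel line through $q$, and $U''$ to the third parallel. Then $(x,qU)=(Ux,q)=18n$ and $(x,qU')=5n'$. Since $q(U-U'')=2(U-U'')$, we also have $(x,qU'')=18n+n'$. Altogether $(x,AD_1)=216n+84n'$. By \eqref{e:DD}, the left side of \eqref{e:first} equals
\[
\big(x,\ 3(54-2t)A+162D-378D_1+6AD_1\big)=126n'-(972+6t)n .
\]
Hence $144n'=(6318-6t)n$, and so $m=117n-3n'=\frac18(t-117)n$. As $t\le270$, this contradicts \eqref{e:m48} unless $n=0$.
\end{proof}

\begin{prop}\label{p:4A}
Either $t=270$ and $\dim V=12$, or $t=27$ and $\dim V=21$. In each case $V$ is determined up to isomorphism.
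\end{prop}

\begin{proof}
Put $\lambda=(a,D_k)=270+2t$, $\mu_k=(U_k,D_k)=7290+2y_k$ and $\nu=(U_j,D_k)=4860-6\lambda$ for $j\ne k$. From \eqref{e:BB} we have $\alpha A=30A_L+6A-2U-\frac23D$. Therefore
\begin{gather*}
(A,U)=3\lambda,\qquad (A,Q)=1080-\tfrac13\lambda,\qquad F(U,A,A)=432\lambda-6\mu_1-18\nu,\\
(\alpha A,A)=51840-24\lambda,\qquad |\alpha A|^2=1198800-648\lambda+16\nu+\tfrac43(\mu_2+\mu_3+\mu_4).
\end{gather*}
By Lemma~\ref{l:A16}, formula \eqref{e:16} with $v=v'=A$ reads
\[
3(\mu_2+\mu_3+\mu_4)-6\mu_1=\tfrac12\lambda^2-486\lambda+131220 .
\]
The same holds for every direction, so all $\mu_k$ have one value $\mu$, and all $y_k$ one value $y$. Writing $\lambda=162s$ and $\mu=4374r$, we get
\begin{equation}\label{e:rs1}
r=s^2-6s+10 .
\end{equation}

Next let $R_1=U'+U''$. Then $F(a,U',U')=270t$ and $F(a,U_1,U')=10y$. Since $a(U'-U'')=2(U'-U'')$, we have $F(a,U',U'')=270t-2(7290-y)$. These values, and the inner product of \eqref{e:DD} with $A$, give
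\[
F(a,D_1,D_1)=540\lambda+22\mu-262440,\qquad F(a,D_1,D_j)=36\lambda-4\mu+58320\quad(j\ne1).
\]
Using $A_L^2=84A_L-6U$, we deduce
\begin{gather*}
(D_1,U)=\mu,\qquad (D_1,Q)=3\lambda-\tfrac19\mu,\qquad F(U,A,D_1)=3F(a,D_1,D_1),\\
(\alpha A,D_1)=180\lambda-2\mu-29160,\qquad (\alpha A,\alpha D_1)=3528\lambda-84\mu-291600 .
\end{gather*}
Formula \eqref{e:16} with $v=A$ and $v'=D_1$ now reads $3s^2+8s-60+r(34-9s)=0$. With \eqref{e:rs1} this becomes
\[
(s-2)(s-5)(9s-28)=0 .
\]
The root $s=28/9$ gives $y=-1431$, against Lemma~\ref{l:norton}. So $(t,y)$ is $(27,729)$ or $(270,7290)$.

We have $16|\pi(R_k)|^2=1080t-4(7290-y)-t^2$ and $(\pi(R_k),\beta_k)=\frac{27}2t-2y$. In both cases the Cauchy--Schwarz inequality is an equality, and $\pi(R_k)$ is $-\frac18\beta_k$ or $-\frac54\beta_k$ respectively. By \eqref{e:ad}, $\Vt$ is closed under multiplication by axes. Lemma~\ref{l:close} gives the products of extra vectors of intersecting lines. It also gives $U(U'+U'')$ for each of three parallel lines, and these three sums determine $UU'$, $UU''$ and $U'U''$. Thus $V=\Vt$ and all products are known.

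The Gram matrix of the $21$ spanning vectors is nonsingular if $t=27$. If $t=270$, then parallel lines have the same extra vector, and the only further relation is $\sum_kD_k=9A$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:thm}: the shape $(3C,3C,3A,3A)$}

Let the directions $1$ and $2$ have type $3A$. We call their lines \emph{rows} and \emph{columns}. At an axis $a$, put $\gamma_i=\pi(R_i)$ for $i=1,2$. We write $\gamma_i(q)$ for the same vector at the axis $q$.

As $B_3\in Z(a)$, we have $(\beta_i,B_3)=0$. This says that an extra vector has inner product $54$ with each axis off its line. Then $(\beta_1,\beta_2)=-324$ and $(U_1,U_2)=324$. We also have
\[
B_3B_4=8(B_3+B_4)+2(B_1+B_2)-R_1-R_2,\qquad B_1B_3=5(B_1+B_3)+2B_4-B_2-R_2 .
\]
The first product lies in $Z(a)$, so
\begin{equation}\label{e:gg}
\gamma_1+\gamma_2=\tfrac14(\beta_1+\beta_2).
\end{equation}
Let $y$ be the inner product of the extra vectors of two rows. Pairing \eqref{e:gg} with $\beta_1$ gives $(729-2y)+1377=2106$, so $y=0$. By Lemma~\ref{l:norton}, these extra vectors have product zero. The same is true for columns.

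By Seress's lemma, $B_3\beta_1=8\pi(B_1B_3)=5\beta_1-\beta_2-8\gamma_2$, which gives one expression for $B_3U_1$. Formula \eqref{e:ad} gives another:
\[
B_3U_1=\tfrac{27}2B_3+2U_1-R_1+8\gamma_1(q)+8\gamma_1(q'),\qquad\text{where }B_3=q+q'.
\]
Comparing them and using \eqref{e:gg}, we find that for every $3C$-line $L$,
\begin{equation}\label{e:gsum}
8\sum_{q\in L}\gamma_1(q)=6A-\tfrac92A_L+D_1-3D_2 .
\end{equation}

Index the rows by $r\in\F_3$. Row $r$ has sum $A^r$ and extra vector $U^r$, and we put $R^r=D_1-U^r$ and $H^r=A^rR^r$. By \eqref{e:ad} and \eqref{e:gsum},
\begin{equation}\label{e:H}
H^r=27A^r+16\sum_{q\in\text{row }r}\gamma_1(q),\qquad \sum_rH^r=54A+6D_1-18D_2 .
\end{equation}
Put $X^r=\frac1{48}H^r$, and let $Y^c$ be the mean of $\gamma_1(q)$ over column $c$. By \eqref{e:gsum}, if $q$ lies in row $r$ and column $c$ then
\[
\gamma_1(q)\equiv X^r+Y^c,\qquad \textstyle\sum_rX^r\equiv\sum_cY^c\equiv0\pmod{\Vt}.
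\]
Let $I$ be spanned by $\Vt$ and the $X^r$ and $Y^c$.

\begin{lem}\label{l:19}
The space $I$ has dimension $19$, contains all products of elements of $\Vt$, and is closed under multiplication by axes. Also $U^rH^r=0$, $(H^r,R^r)=87480$, $|H^r|^2=3254256$ and $(H^r,H^{r+1}+H^{r-1})=524880$.
\end{lem}

\begin{proof}
The products in $\Vt$ lie in $I$ by \eqref{e:ad} and \eqref{e:res}. By Seress's lemma, $8\pi((U_1+5B_1)B_2)=(U_1+5B_1)\beta_2$. So $\pi(U_1B_2)$ is a known element of $I$. Modulo $\Vt$, the space $I\cap V_+(a)$ is spanned by $\gamma_1\equiv X^r+Y^c$ and $U_1B_2\equiv8(2Y^c-X^r)$. Hence $\pi(I)\subseteq I$, and $I$ is closed under multiplication by axes.

Apply Lemma~\ref{l:3A} to row $r$. The vector $R^r$ is $L$-fixed and is annihilated by $U^r$. So $R^r=\frac37Q+R^r_0+R^r_{10}$, and $U^r$ also annihilates $H^r=3\alpha R^r$. For $a$ in row $r$ we have
\[
(\alpha R^r,R^r)=F(a,R^r,R^r)=2\cdot270\cdot54=29160 .
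\]
Thus $10|R^r_{10}|^2=25272$ and $|H^r|^2=9(108864+252720)$. From \eqref{e:H} we get $|\sum_rH^r|^2=11337408$, and the last value follows.

The Gram matrix shows that $\dim\Vt=15$. The vector $H^r-\frac13\sum_sH^s$ has squared length $1994544$. Its projection to $\Vt$ lies in the span of $A^r-\frac13A$ and $U^r-\frac13D_1$. It has inner products $14256$ and $-29160$ with these, so its squared length is less than $800000$. Hence the $X^r$ span a $2$-dimensional irreducible $G$-module modulo $\Vt$. In the same way the $Y^c$ span another, not isomorphic to the first. So $\dim I=19$.
\end{proof}

\begin{prop}\label{p:19}
We have $V=I$, and $V$ is determined up to isomorphism.
\end{prop}

\begin{proof}
Congruences are now modulo $I$. By Lemma~\ref{l:close}, the product of $Y^c$ with the extra vector of a row lies in $I$. So does the product of $X^r$ with the extra vector of a column. Let $z_r$ be the component of $U^rH^{r+1}$ orthogonal to $I$. By \eqref{e:H} and Lemma~\ref{l:19}, $U^rH^{r-1}\equiv-z_r$.

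At any axis, the products $\sigma(R_1)^2=\sigma(R_1^2)$ and $\sigma(R_1)\sigma(R_2)=\sigma(R_1R_2)$ lie in $I$. By \eqref{e:gg} and Lemma~\ref{l:close}, this means that $\gamma_1^2\equiv R_1\gamma_1$ and $2\gamma_1^2\equiv(R_1-R_2)\gamma_1$. So $R_1\gamma_1\equiv-R_2\gamma_1$. The left side is $\frac1{48}(z_{r-1}-z_{r+1})$, while the right side depends only on the column. Therefore $z_{r-1}-z_{r+1}$ is independent of $r$. Its sum over $r$ is zero, so all $z_r$ are equal to one vector $z$.

Put $S=U^{r+1}-U^{r-1}$, $T=A^{r+1}-A^{r-1}$ and $N=SH^r-1620S$. Then $N\equiv-2z$, and $U^rN=0$ by Lemma~\ref{l:norton}. We claim that $N\perp I$. The involutions of row $r$ negate $N$. The space $I$ is spanned by vectors fixed by one of these involutions, together with $S$, $T$ and $U^rT=\frac12(H^{r+1}-H^{r-1})+3S$. Clearly $(N,U^rT)=0$. We have $S^2=270R^r$ and $ST=27R^r+6U^r-\frac12(H^{r+1}+H^{r-1})$. So Lemma~\ref{l:19} gives
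\begin{align*}
(N,S)&=270\cdot87480-1620\cdot14580=0,\\
(N,T)&=27\cdot87480-262440-1620\cdot1296=0 .
\end{align*}
This proves the claim, and $N=-2z$. Now $0=(U^rN,H^{r+1})=(N,U^rH^{r+1})=-2|z|^2$. Thus $z=N=0$.

The three equations $N=0$, together with the known products $U^r(H^{r+1}+H^{r-1})$, determine every $U^rH^s$. The same argument applies to columns, so $\Vt I\subseteq I$ with known products. Lemma~\ref{l:close}(i) then gives $(X^r+Y^c)X^r$ and $(X^r+Y^c)Y^c$. Summing over $c$ or over $r$, we obtain $(X^r)^2$ and $(Y^c)^2$, and then all remaining products. The inner products are found by repeated use of $(\gamma_1(q),v)=(R^r,\pi_qv)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:thm}: the group $5^2:2$}

Write the axes as $a_q$ with $q\in\F_5^2$, put $a=a_0$, and let $[\,,\,]$ be the determinant. If the line $L$ passes through $q$ and $q+v$, let $W(L,v)$ be the extra vector occurring in $a_qa_{q+v}$. Then $W(L,\mu v)=\eta(\mu)W(L,v)$. Fix vectors $v_1,\dots,v_6$ in the six directions and use them to choose the signs of the extra vectors. The matrix $C_{kl}=\eta([v_k,v_l])$ is symmetric, has zero diagonal and satisfies $C^2=5$.

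For independent $v$ and $w$ we have $F(a_q,a_{q+v},a_{q+w})=9+(W(L,v),a_{q+w})$. So the last term is symmetric in $v$ and $w$. It is independent of $q$, is unchanged by $w\mapsto w+v$, and is multiplied by $\eta(\mu)$ under $v\mapsto\mu v$. Hence for some real number $g$,
\[
(W(L,v),a_{q+w})=g\,\eta([v,w]).
\]
A linear change of coordinates of non-square determinant changes the sign of $g$. For $k\ne l$ we get $(W_k,d_l)=2gC_{kl}$ and $(\beta_k,\beta_l)=16gC_{kl}$, and so $(W_k,W_l)=12gC_{kl}$.

Let $A_k$ be the sum of the line through $0$ of direction $k$, and let $\alpha_k=\frac15\ad_{A_k}$. As $\sum_kA_k=A+5a$, we have $A\in Z(a)$ and $Aa=100a$. By Seress's lemma, $A$ acts as $100$ on all vectors obtained from axes by repeated multiplication by axes. Put $\delta_k=\pi(D_k)$, and define a matrix $H$ by $H_{kl}=(D_k,W_l)=\frac15(D_k,D_l)$. Then $16(\delta_k,\delta_l)=F(a,D_k,D_l)=4(D_k,D_l)$. So the Gram matrices are
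\begin{equation}\label{e:gram}
\big((\beta_k,\beta_l)\big)=2000+16gC,\qquad \big((\delta_k,\beta_l)\big)=H,\qquad \big((\delta_k,\delta_l)\big)=\tfrac54H ,
\end{equation}
where $H_{kl}=60gC_{kl}$ for $k\neq l$.

The sixteen lines joining $sv_1$ to $tv_2$, with $s,t\ne0$, are exactly the lines of directions $3,\dots,6$ which avoid $0$. If $tv_2-sv_1=\mu v_k$, then
\begin{equation}\label{e:signs}
\eta(t)=\eta(\mu)C_{12}C_{1k},\qquad \eta(s)=\eta(\mu)C_{12}C_{2k}.
\end{equation}
Adding the products of axes, we obtain
\[
A_1d_2=2\beta_2+6d_2+\tfrac12C_{12}\sum_{k\ne1,2}C_{1k}(d_k+D_k-W_k).
\]
By Seress's lemma $A_1\beta_2=8\pi(A_1d_2)$, that is,
\begin{equation}\label{e:Ab}
A_1\beta_2=22\beta_2+C_{12}\sum_{k\ne1,2}C_{1k}(4\delta_k-3\beta_k).
\end{equation}
These formulas hold for any two directions. Now $(A_1\beta_2,\beta_3)=(A_1\beta_3,\beta_2)$ gives $H_{22}=H_{33}$. Hence $H=h+60gC$ for a scalar $h$.

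\begin{lem}\label{l:g}
We have $h=2500-8g^2$, and $g$ is $0$ or $\pm5\sqrt5$. Each $\delta_k$ is a linear combination of the $\beta_l$, with coefficients depending only on $g$.
\end{lem}

\begin{proof}
Let $L$ be the line through $0$ of direction $1$, and put $v=\sum_kC_{1k}D_k$. This vector is $L$-fixed. We first show that its component $x=v_{16}$, given by Lemma~\ref{l:5A}, is zero.

We have $ax=16x$ and $Ax=100x$, so $\sum_k\alpha_kx=36x$. As $\alpha_1x=16x$, it follows that $\sum_{k\ne1}(\alpha_k-4)x=0$. By Lemma~\ref{l:5A}(ii), $\alpha_kx=4x$ for every $k\neq1$. But $\alpha_kW_k=14W_k$, so $x\perp W_k$. Since $x$ is invariant under the translations along $L$, we get $x\perp D_k$ for $k\neq1$. Thus $|x|^2=(x,v)=0$.

Put $w=\sum_kC_{1k}\beta_k$. By \eqref{e:Ab}, $(5\alpha_1-10)w=16\pi(v)$. The operator $5\alpha_1-10$ is injective on the $16$-eigenspace of $a$. So $w$ is the sum of its projection to $\mathbb R\beta_1$ and of eigenvectors of $\alpha_1$ for $4$ and $6$. As $(w,\beta_1)=80g$, this gives
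\[
\big((\alpha_1-4)w,(\alpha_1-6)w\big)=80\cdot\frac{(80g)^2}{2000}=256g^2 .
\]
By \eqref{e:gram} we have $|w|^2=10000$, $(w,\pi v)=5h$ and $|\pi v|^2=\frac{25}4h$. So the left side is $80000-32h$, and $h=2500-8g^2$.

On an eigenspace of $C$, let $c=\pm\sqrt5g$ be the eigenvalue of $gC$. Both signs occur. There the Gram matrix \eqref{e:gram} reduces to
\[
\begin{pmatrix}2000+16c&H_c\\H_c&\frac54H_c\end{pmatrix},\qquad H_c=\tfrac85(25+c)(\tfrac{125}2-c),
\]
which has determinant $\frac85H_c\,c(c-25)$. As $H_c\ge0$ for both signs, $|c|\le25$. The determinant is negative if $0<c<25$, so $|c|$ is $0$ or $25$. Then the determinant vanishes for both signs, which proves the last claim.
\end{proof}

\begin{prop}\label{p:5}
If $g=0$ then $\dim V=56$, and if $g=\pm5\sqrt5$ then $\dim V=52$. In each case $V$ is determined up to isomorphism.
\end{prop}

\begin{proof}
Let $W_k^j$ be the extra vector of the line $\{q\mid[v_k,q]=j\}$, and put $S_k=\sum_j\eta(j)W_k^j$. By \eqref{e:signs}, the product $A_1A_2$ is congruent to $C_{12}\sum_kC_{1k}C_{2k}S_k$ modulo $Z(a)$. But $A_1A_2\in Z(a)$. So $\sum_kC_{ik}C_{jk}\pi(S_k)=0$ whenever $i\ne j$. In other words, $C\operatorname{diag}(\pi S_k)\,C$ is diagonal. As $C^2=5$ and $C_{kl}\ne0$ for $k\ne l$, all $\pi(S_k)$ are equal to one vector $\gamma$.

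Summing characters shows that $(\beta_l,S_k)=0$ for $l\neq k$, and so $\gamma$ is orthogonal to every $\beta_l$. Then $0=(\beta_k,S_k)=2(W_k^0,W_k^1-W_k^2)$. Thus the extra vectors of any two parallel lines have inner product $y=\frac14(h-1750)$.

For $j\ne0$ we have $F(a,W_k^j,W_k^j)=2625$. Since $W_k^j-W_k^{-j}$ is a $2$-eigenvector of $a$, we get $F(a,W_k^j,W_k^{-j})=2y-875$. Hence $F(a,R_k,R_k)+F(a,S_k,S_k)=14000+16y$. The first term is $16|\delta_k-\frac78\beta_k|^2=24500-8h$, and the second is $16|\gamma|^2+4g^2$. Therefore
\[
16|\gamma|^2=12500-100g^2 .
\]
For $j\neq0$, formula \eqref{e:ad} reads
\begin{equation}\label{e:aW}
aW_k^j=\tfrac14g\eta(j)a+4\delta_k-\tfrac72\beta_k+4\eta(j)\gamma+W_k^j-W_k^{-j}.
\end{equation}
If $g\ne0$ then $\gamma=0$, and $I=\Vt$ is closed under multiplication by axes.

Suppose that $g=0$, and write $\gamma(q)$ for the translate of $\gamma$ to the point $q$. By \eqref{e:Ab} and Lemma~\ref{l:g}, $A_1W_2=A_1\beta_2-A_1d_2$ lies in $\Vt$. By \eqref{e:aW}, so does $\sum_s\eta(s)\gamma(sv_1)$. The same holds at every point and in every direction. Convolution with $\eta$ is invertible on the functions on $\F_5$ of sum zero. Hence the component $\Omega$ of $\gamma(q)$ orthogonal to $\Vt$ does not depend on $q$.

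The vector $\gamma$ is orthogonal to the axes, and $(\gamma,W_k^j)=\frac14\eta(j)|\gamma|^2=\frac18\eta(j)(1750-y)$. It follows that $\Omega=\gamma-\frac18\sum_kS_k$. Thus $a\Omega=4\gamma\neq0$, and $I=\Vt\oplus\mathbb R\Omega$ is closed under multiplication by axes.

In both cases, Lemma~\ref{l:close}(ii) gives the product of $W_k^i$ with $\Omega$, with the extra vectors of other directions, and with $W_k^{i+j}+W_k^{i-j}$. For fixed $j\ne0$, the last products are the sums of adjacent terms in the cycle of five products $W_k^iW_k^{i+j}$. As five is odd, they determine these terms. Finally, Lemma~\ref{l:close}(i) gives $\gamma\Omega$, and hence $\Omega^2$. So $V=I$ and all products are known.

To find $\dim\Vt$, decompose it under the translations. Each of the $24$ non-trivial characters occurs twice, because $250(1750-y)>5g^2$. The trivial character is carried by $A$ and the $D_k$. The latter are orthogonal to $A$ and have Gram matrix $5H$, of rank $6$ if $g=0$ and of rank $3$ otherwise. So $\dim\Vt$ is $55$ or $52$.
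\end{proof}

\subsection{Proof of Theorem~\ref{t:thm}: the group $(5^2:3):2$}

Here the axes form three $5A$-lines $\{a_i\}$, $\{b_j\}$, $\{c_k\}$ indexed by $\F_5$. We denote their sums by $A_a,A_b,A_c$ and their extra vectors by $W_a,W_b,W_c$. For $i+j+k=0$, the set $\{a_i,b_j,c_k\}$ is a $3A$-line with extra vector $U_{ijk}$. Put
\[
g=(W_a,b_0),\qquad \xi=(W_a,W_b),\qquad v=A_b+A_c,\qquad w=W_b+W_c .
\]
The inner product of the extra vectors of two disjoint $3A$-lines takes one of two values. These are exchanged when all indices are doubled. Let $Y$ be their mean.

\begin{lem}\label{l:xi}
We have $\xi=Y+\frac{295}2$.
\end{lem}

\begin{proof}
Every relation used in this proof is linear in the inner products. It remains true when all indices are doubled, which changes the sign of each $W$. So we may replace each inner product by its mean over the two labellings. Then the $W$'s are orthogonal to the axes and to the $U$'s. Computing $F(a_0,a_1,b_0)$ in two ways shows that a $U$ has inner product $\frac{165}2$ with each axis off its line. By \eqref{e:UUform}, the $U$'s of intersecting lines have inner product $540$.

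Work at $a=a_0$, with $B_j=b_j+c_{-j}$ and $U_j=U_{0,j,-j}$. For $j\ne l$, put $i=l-j$ and $R_{jl}=U_{i,j,-l}+U_{-i,l,-j}$. Then
\begin{align*}
B_jB_l&=6(B_j+B_l)-\tfrac12v+\eta(i)w+2(a_i+a_{-i})-R_{jl},\\
B_l(a_i+a_{-i})&=8(a_i+a_{-i})+8B_l+2(B_{l+i}+B_{l-i})-R_{l,l+i}-R_{l,l-i}.
\end{align*}
For $z\in V_+(a)$, identity \eqref{e:res} gives
\begin{multline*}
F(U_j,U_l,z)=16F(B_j,B_l,\sigma z)-F(B_j,B_l,z)-F(B_j,U_l,z)-F(U_j,B_l,z)\\
+\tfrac34(az,B_j+B_l+U_j+U_l)-36(a,z).
\end{multline*}
For distinct $j,l,m$ we find
\begin{gather*}
F(B_j,B_l,B_m)=-115,\qquad F(B_j,B_l,U_m)=1710-2Y,\\
F(a,B_j,B_l)=106,\qquad F(a,U_j,B_l)=2070 .
\end{gather*}
Hence
\begin{equation}\label{e:F1}
F(U_j,U_l,B_m)=5085-4Y .
\end{equation}
For $l-j=1$ and $z=a_1+a_{-1}$ we find
\begin{gather*}
F(B_j,B_l,z)=837,\qquad F(B_j,B_l,\sigma z)=\tfrac{6071}8-\tfrac12\xi,\qquad F(U_j,B_l,z)=2970-2Y,\\
(az,B_j)=78,\qquad (az,U_j)=810,\qquad (a,z)=12 .
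\end{gather*}
Hence
\begin{equation}\label{e:F2}
F(U_j,U_l,a_1+a_{-1})=6265-8\xi+4Y .
\end{equation}

The involution $\tau_{a_0}$ exchanges $U_{1,0,-1}$ and $U_{-1,1,0}$, so their difference is a $2$-eigenvector of $a_0$. Both have inner product $540$ with $U'=U_{1,1,-2}$. Therefore
\[
F(a_0,U_{1,0,-1},U')=F(a_0,U_{-1,1,0},U').
\]
On the left the two lines meet in $a_1$, and the value is half of \eqref{e:F2}. On the right they meet in $b_1$, and the value is half of \eqref{e:F1}. The lemma follows.
\end{proof}

\begin{prop}\label{p:none}
There is no Majorana algebra of this shape.
\end{prop}

\begin{proof}
We now use the actual inner products, and apply Lemma~\ref{l:5A} to the line $L=\{a_i\}$. The vectors $v$ and $w$ are $L$-fixed. Let $v'$ and $w'$ be their projections to $M$. Then
\[
v-v'=\tfrac{13}{28}A_a+\tfrac{g}{175}W_a,\qquad w-w'=\tfrac g{140}A_a+\tfrac{\xi}{875}W_a .
\]
With $\Sigma=\sum U_{ijk}$ we have $\alpha v=8A_a+6v-\frac25\Sigma$. Here $|A_a|^2=1400$, $(A_a,v)=650$, $|v|^2=3450$, $(\Sigma,A_a)=15000$, $(\Sigma,v)=30000$ and $|\Sigma|^2=344250+300Y$. So $(\alpha v,(\alpha-4)v)=35680+48Y$.

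Each $a_i$ acts as $2$ on $W_b-W_c$, and $F(a_i,W_b,W_b)=\frac{175}2\cdot65$. Thus $F(a_i,W_b,W_c)=\frac{4375}2+2\xi$. It follows that $(\alpha w,w)=15750+4\xi$ and $F(W_a,v,w)=160\xi+21875$.

Subtract the contributions of $v-v'$ and $w-w'$, and put $\theta=\xi-\frac{2275}8$. Lemmas~\ref{l:5A} and~\ref{l:xi} give
\begin{align*}
12|v_6|^2&\le(\alpha v',(\alpha-4)v')=48Y-6570-8g^2=48\theta-8g^2,\\
6|w_6|^2&\le(\alpha w',w')=15750+4\xi-\tfrac4{125}\xi^2-g^2\le15875,\\
\sqrt{1125}\,|v_6||w_6|&\ge(W_av',w')=95\xi+21875-5g^2 .
\end{align*}
The first line shows that $0\le g^2\le6\theta$. So the right side of the third line is at least $65\theta+48890$. Hence
\[
(65\theta+48890)^2\le1125\cdot4\theta\cdot\tfrac{15875}6=11906250\,\theta .
\]
But the left side is positive and at least $4\cdot65\cdot48890\,\theta=12711400\,\theta$; a contradiction.
\end{proof}

\section{The examples}\label{s:ex}

It remains to show that the five algebras exist. We use the following facts about the lattice VOA $V_\Lambda$ of a positive definite even lattice $\Lambda$.
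\begin{enumerate}[(a)]
\item It has a positive definite real form \cite[Proposition 2.7]{Mi2}. This form is preserved by the standard lifts $O(\hat\Lambda)$ of the isometries of $\Lambda$, and by the maps $e^\lambda\mapsto\psi(\lambda)e^\lambda$ for unitary characters $\psi$ of $\Lambda$.
\item A sublattice $N\cong\sqrt2E_8$ gives $2^8$ Ising vectors $\frac1{16}\omega_N+\frac1{32}\sum\pm e^\lambda$, the sum being over the vectors of norm $4$ in $N$ \cite{DLMN,LYY}. They lie in the real form, are fixed by the lift of $-1$, and are permuted regularly by $\operatorname{Hom}(N,\pm1)$.
\item In a positive definite real VOA with $V_0=\mathbb R\mathbf 1$ and $V_1=0$, the vectors $f/2$, for $f$ in any set of Ising vectors, are axes generating a Majorana algebra in $V_2$ \cite{Mi1,Iva}. In our scaling, $(f/2,f'/2)=1024\langle f,f'\rangle$.
\end{enumerate}

Let $E$ be the $E_8$ root lattice and let $p\in\{3,5\}$. Suppose that we are given the following data.
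\begin{itemize}
\item A self-adjoint endomorphism $c\neq2$ of $E$ whose eigenvalues have the form $2\cos(2\pi k/p)$.
\item An isometry $h$ of $E$ of order $p$ which commutes with $c$ and fixes no non-zero vector.
\item A non-zero homomorphism $\chi:E\to\F_p$ with $\chi c=2\chi$ and $\chi h=\chi$.
\end{itemize}
Define a form on $E\varepsilon_0\oplus E\varepsilon_1$ by $(\lambda\varepsilon_k,\mu\varepsilon_k)=2(\lambda,\mu)$ and $(\lambda\varepsilon_0,\mu\varepsilon_1)=(c\lambda,\mu)$. Let $\Lambda$ be the quotient by its radical. This is a positive definite even lattice.

The rule $\lambda\varepsilon_{k+1}=(c\lambda)\varepsilon_k-\lambda\varepsilon_{k-1}$ defines $p$ sublattices $N_k=E\varepsilon_k\cong\sqrt2E_8$, for $k\in\F_p$. The isometry $t_k$ which is $-1$ on $N_k$ and $1$ on $N_k^\perp$ sends $\lambda\varepsilon_l$ to $-\lambda\varepsilon_{2k-l}$. Both $h$ and $\chi$ extend to $\Lambda$, with $\chi(\lambda\varepsilon_k)=\chi(\lambda)$. So $\chi t_k=-\chi$.

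\begin{lem}\label{l:con}
If $\Lambda$ has no roots, then $V_\Lambda$ contains a Majorana algebra with group $p^2:2$ acting on $p^2$ axes.
\end{lem}

\begin{proof}
Choose a lift $\hat h\in O(\hat\Lambda)$ of $h$ of order $p$. As $h$ fixes no non-zero element of $N_k/2N_k$, exactly one of the $2^8$ Ising vectors of $N_k$ is fixed by $\hat h$. Call it $f_k$. It acts on the weight one space as $\frac1{16}$ times the projection to the span of $N_k$. So its involution $\tau_k$ induces $t_k$ there. Also $\tau_k$ commutes with the lift of $-1$, and therefore lies in $O(\hat\Lambda)$. As it commutes with $\hat h$, we get $\tau_kf_l=f_{2k-l}$.

Let $\zeta$ be a primitive $p$th root of unity, and let $\hat\chi$ be the automorphism $e^\lambda\mapsto\zeta^{\chi(\lambda)}e^\lambda$. It commutes with $\hat h$ and is inverted by each $\tau_k$. Hence the $p^2$ Ising vectors $f_{k,j}=\hat\chi^jf_k$ are permuted by their involutions as $\F_p^2$ is permuted by its point reflections. They lie in the subalgebra fixed by $\hat h$, which has no vectors of weight one because $\Lambda$ has no roots. Now apply (c).
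\end{proof}

We write $a_{k,j}=f_{k,j}/2$ for the axes.

\begin{prop}
The algebras of dimensions $12$, $19$ and $21$ exist.
\end{prop}

\begin{proof}
Let $h$ be a fixed-point-free isometry of $E$ of order $3$. Let $K\cong A_2$ be spanned by the $h$-orbit of a root, so that $K^\perp\cong E_6$. Let $P$ be the projection to the span of $K$, and put $c=3P-1$. For a root $\kappa$ of $E$, put $\chi(\lambda)=(\lambda,(1-h)\kappa)\bmod3$. The conditions on $\chi$ hold because $(1-h)P\kappa\in K$ and $(1-h)^2=-3h$.

Write $\lambda'=\lambda-P\lambda$, an element of the dual lattice $E_6^*$. The norm of $\lambda\varepsilon_0+\mu\varepsilon_1$ is
\[
2|P(\lambda+\mu)|^2+|\lambda'|^2+|\mu'|^2+|\lambda'-\mu'|^2 .
\]
If $\lambda'$ and $\mu'$ are not both zero, this is at least $\frac83$. Otherwise $\lambda,\mu\in K$ and it is divisible by $4$. So $\Lambda$ has no roots and Lemma~\ref{l:con} applies.

Let $K'$ be spanned by the $h$-orbit of $\kappa$. The kernel of $\chi$ is $K'\oplus K'^\perp$, which has $78$ roots. Thus
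\[
(a_{0,0},a_{0,1})=16+78-81=13,\qquad (a_{0,0},a_{1,j})=7+\sum_r\pm\zeta^{j\chi(r)},
\]
where $r$ runs over the six roots of $K$. For $j=0$ the second value is odd and must be $4$ or $13$. So all the signs are positive.

If $\kappa$ lies in neither $K$ nor $K^\perp$, then $(1-h)P\kappa$ is a root of $K$. Then $\chi$ vanishes on no root of $K$, and the shape is $(3C,3C,3A,3A)$.

If $\kappa$ lies in $K$ or $K^\perp$, the shape is $(3A,3A,3A,3A)$. By \cite{LYY}, the $3A$-axis $u_\rho$ of the line $\{a_{0,j}\}$ is half of
\[
\tfrac25\omega_{K'\varepsilon_0}+\tfrac15\sum_r\pm e^{r\varepsilon_0},
\]
where $r$ runs over the roots of $K'$ and the signs are those of $f_0$. Its inner product with $a_{1,0}$ gives $t=270$ if $\kappa\in K$, and $t=27$ if $\kappa\in K^\perp$. Now apply Propositions~\ref{p:4A} and~\ref{p:19}.
\end{proof}

\begin{prop}
The algebras of dimensions $52$ and $56$ exist.
\end{prop}

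\begin{proof}
Let $\varphi=\frac12(1+\sqrt5)$. We realise $E$ as the icosian ring \cite[Chapter 8]{CS}, with
\[
(\lambda,\mu)=\operatorname{Tr}_{\mathbb Q(\sqrt5)/\mathbb Q}\frac{\lambda\bar\mu+\mu\bar\lambda}{\varphi\sqrt5}.
\]
The roots are the $120$ units of reduced norm $1$ and their multiples by $\varphi$. We have $E/\sqrt5E\cong M_2(\F_5)$, where $\varphi$ becomes $3$ and these units map isomorphically onto $SL_2(5)$.

Take $c=-\varphi$, and choose a unit $u_0$ with $u_0+\bar u_0=-\varphi$. The map $\lambda\varepsilon_0+\mu\varepsilon_1\mapsto(\lambda+\mu u_0,\lambda+\mu\bar u_0)$ embeds $\Lambda$ isometrically in $E\oplus E$. A root of $\Lambda$ would have one coordinate zero. The other would be $\pm\mu(u_0-\bar u_0)$, whose reduced norm is divisible by the non-unit $3-\varphi$. So $\Lambda$ has no roots.

Let $\chi(\lambda)=\tr(\Xi\lambda)$, where $\Xi\in M_2(\F_5)$ is $\operatorname{diag}(1,0)$ or $\operatorname{diag}(1,2)$. Then $\chi c=2\chi$. Let $u$ be the unit corresponding to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. In the first case put $h(\lambda)=u\lambda$. In the second put $h(\lambda)=u\lambda u'^{-1}$, where $u'$ corresponds to $\Xi u\Xi^{-1}$. As $\det\Xi$ is then a non-square, $u$ and $u'$ are not conjugate in $SL_2(5)$, and so have different real parts. In both cases $h$ has order $5$, fixes no non-zero vector and preserves $\chi$. So Lemma~\ref{l:con} applies.

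Up to sign, $2g$ is $F(a_{0,0},a_{0,1},a_{1,0})-F(a_{0,0},a_{0,2},a_{1,0})$. Since $N_0\cap N_1=0$, only the part of $f_{0,0}f_{0,j}$ in the Heisenberg subalgebra contributes. Its dependence on $j$ is through $\sum_r\zeta^{j\chi(r)}(r\varepsilon_0)(-1)^2$, summed over the roots $r$ of $E$. The projection of $r\varepsilon_0$ to the span of $N_1$ has norm $\frac12(r,\varphi^2r)$. Hence $g$ is a non-zero multiple of
\[
\sum_r\eta(\chi(r))\,(r,\varphi^2r)=-2\sum_{r\in SL_2(5)}\eta(\tr\Xi r).
\]
Here we used that $(r,\varphi^2r)$ is $2$ for the units of norm $1$ and $4$ for their multiples by $\varphi$.

In the first case the last sum is $0$. In the second, there are $25+5\eta(k^2-3)$ matrices of determinant $2$ and trace $k$. So the sum is $5\sum_k\eta(k)\eta(k^2-3)=-20$. Thus both cases of Proposition~\ref{p:5} occur.
\end{proof}

Together with Propositions~\ref{p:4A}, \ref{p:19}, \ref{p:5} and~\ref{p:none}, this proves Theorem~\ref{t:thm}.

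\end{document}
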